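\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemp}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\hyp}{g_{\rm hyp}}

\title{Cyclic Higgs bundles and complete Toda fields\\ on arbitrary Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We extend the correspondence between cyclic Higgs bundles and the affine Toda equations to every Riemann surface, for every simple Lie algebra. Unless the differential vanishes and the surface is not hyperbolic, the Toda equations have exactly one complete solution, and it gives the only complete harmonic metric compatible with the split real form. This uniqueness fails for non-cyclic Higgs bundles in the Hitchin section, which answers a question of Li and Mochizuki. We also show that the associated minimal surface is either flat or negatively curved in every type, including $E_7$ and $E_8$.
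\end{abstract}

\section{Introduction}
Let $\g$ be a complex simple Lie algebra with Coxeter number $h$. A holomorphic differential $q$ of degree $h$ on a Riemann surface $\Sigma$ determines both a cyclic Higgs bundle and a system of affine Toda equations. A solution of the Toda equations gives a harmonic metric on the Higgs bundle \cite{ald}. Baraglia \cite{bar} proved that on a compact surface of genus greater than one the converse holds, and that there is exactly one solution for each $q$. On an open surface both statements can fail. In this paper we give a condition at infinity which restores them on every surface and for every $\g$.\\

Most of what is known on open surfaces concerns type $A$. The case of $\mathfrak{sl}_2$ goes back to Wan and Au \cite{wan,wanau}. For $\mathfrak{sl}_n$, Li and Mochizuki \cite{lm1} proved that there is a unique diagonal harmonic metric for which the $n-1$ conformal metrics attached to the simple roots are all complete. Miyatake \cite{miy} has recently extended their theorem from $\log|q|^2$ to arbitrary subharmonic weights, and Sagman has treated the subcyclic case (see \cite{dl3}). These results also reach those other types which embed suitably in type $A$. For metrics not assumed to be diagonal, Li and Mochizuki \cite{lm3} showed that over a hyperbolic surface every $\mathfrak{sl}_n$ Higgs bundle in the Hitchin section has a real harmonic metric which weakly dominates the hyperbolic one. They proved that it is unique when the differentials are bounded, and asked whether boundedness can be dropped.\\

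Our condition involves a single conformal metric. The highest root spans a copy of $K^{h-1}$ in the adjoint bundle, so any metric $H$ on that bundle induces a conformal metric $\gamma_H$ on $\Sigma$. We call $H$ complete if $\gamma_H$ is complete. Suppose that $q\neq0$ or that $\Sigma$ is hyperbolic; otherwise there are no solutions at all. We prove that the affine Toda equations have exactly one complete solution, for every $\g$ and also for subharmonic weights (Theorem \ref{todathm}). We then prove that every complete harmonic metric compatible with the split real form comes from this solution (Theorem \ref{higgsthm}). Here the metric is not assumed to be diagonal and $q$ is not assumed to be bounded. If the singular flat metric $|q|^{2/h}$ is complete, then both uniqueness statements hold with no condition on the solution. In \cite{lm1} this was shown for diagonal solutions of type $A$ when $q$ has finitely many zeros.\\

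It is natural to hope for the same uniqueness on the whole Hitchin section. We show that this is false: on a once-punctured torus there is an $\mathfrak{sl}_3$ Higgs bundle in the Hitchin section with a continuum of weakly dominating real harmonic metrics (Theorem \ref{counter}). So the question of Li and Mochizuki has a positive answer for cyclic Higgs bundles and a negative answer in general. We also show that compatibility with the real form cannot be omitted. Completeness of $|q|^{2/h}$ turns out to be necessary for unconditional uniqueness when $q$ has finitely many zeros, but not in general. We do not have a necessary and sufficient condition when there are infinitely many zeros.\\

Dai and Li \cite{dl1} conjectured that the harmonic maps of Hitchin representations are never tangent to a flat, and proved this for cyclic Higgs bundles of type $A$. Sagman and To\v{s}i\'c \cite{st} proved the cyclic case on compact surfaces in all types except $E_7$ and $E_8$. We prove the cyclic case in all types, and on every surface apart from the explicit flat solutions (Theorem \ref{curvthm}).\\

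Section \ref{algsec} contains the Lie theory, and Section \ref{liousec} contains a Liouville theorem on which the uniqueness statements rest. In Section \ref{todasec} we construct and characterize the complete Toda field, and in Section \ref{higgssec} we compare it with an arbitrary real harmonic metric. The examples are in Section \ref{exsec}, and Section \ref{mapsec} treats the harmonic maps.

\section{Algebraic preliminaries}\label{algsec}
The letters $c,C,\kappa$ denote positive constants which may change from line to line.

\subsection{Cyclic elements and the split real form}
Our notation follows \cite{bar}. Let $\g$ have rank $l$, adjoint group $G$ and Killing form $k$. Fix a Cartan subalgebra $\mathfrak h$ and simple roots $\alpha_1,\dots,\alpha_l$, and let $\delta=\sum_{i=1}^l a_i\alpha_i$ be the highest root. Put $\alpha_0=-\delta$ and $a_0=1$. If $M$ is the height of $\delta$, then
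\[
\sum_{i=0}^l a_i\alpha_i=0,\qquad \sum_{i=0}^l a_i=M+1=h.
\]
We identify the real span $\mathfrak h_{\mathbb R}$ of the coroots with its dual by the Killing form $(\,,\,)$, so that the coroot of $\alpha_i$ is $h_i=2\alpha_i/(\alpha_i,\alpha_i)$. Choose root vectors and a compact anti-involution $\hat\rho$ with $[e_\alpha,e_{-\alpha}]=h_\alpha$ and $\hat\rho(e_\alpha)=-e_{-\alpha}$. The norm on $\g$ is $|u|^2=-k(u,\hat\rho u)$, so $|e_\alpha|^2=2/(\alpha,\alpha)$.

Let $x=\sum_{i=1}^l r_ih_i$ be the element with $\alpha_i(x)=1$ for $i\geq1$, and let $\g_m$ be the eigenspaces of $\ad x$. Together with $e=\sum\sqrt{r_i}e_{\alpha_i}$ and $\tilde e=\sum\sqrt{r_i}e_{-\alpha_i}$ it spans a principal three-dimensional subalgebra. Under this subalgebra $\g$ splits into $l$ irreducible summands of odd dimension. There is an involution $\sigma$ of $\g$ which acts as $-1$ on $\tilde e$ and on the highest weight vectors of these summands, among them $e_\delta$. It commutes with $\hat\rho$, preserves each $\g_m$, and acts on $\mathfrak h$ by an automorphism of the Dynkin diagram. The anti-involution $\sigma\hat\rho$ defines the split real form \cite{hit,bar}. On each summand the eigenvalues of $\sigma$ are $-1,1,\dots,1,-1$, so $\tr\sigma=-l$.

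We will consider elements
\begin{equation}\label{X}
X=\sum_{i=0}^l y_ie_{-\alpha_i},\qquad y_1,\dots,y_l\neq0 .
\end{equation}
By Kostant \cite{kost}, $X$ is regular, meaning that its centralizer has dimension $l$. It is nilpotent if $y_0=0$ and semisimple otherwise. By invariance under the maximal torus, every invariant polynomial evaluated on $X$ is a polynomial in $\prod y_i^{a_i}$. In particular the eigenvalues of $\ad X$ are bounded by $C|\prod y_i^{a_i}|^{1/h}$. Let $D(Y)$ be the coefficient of $t^l$ in $\det(t-\ad Y)$. This invariant polynomial has degree $lh$ and is non-zero exactly on regular semisimple elements, so $D(X)$ is a fixed non-zero multiple of $(\prod y_i^{a_i})^l$.

\begin{lemp}\label{cent}
If $Y\in\g$ is regular and $\sigma Y=-Y$, then $\sigma=-1$ on the centralizer $\mathfrak z$ of $Y$.
\end{lemp}
\begin{proof}
The map $\ad Y$ is an isomorphism $\g/\mathfrak z\to\mathfrak z^\perp$ which anticommutes with $\sigma$. The Killing form identifies $\mathfrak z^\perp$ with the dual of $\g/\mathfrak z$, compatibly with $\sigma$. So $\sigma$ has trace zero on $\g/\mathfrak z$, and hence trace $-l=-\dim\mathfrak z$ on $\mathfrak z$.
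\end{proof}

The next lemma says that a real metric far from the standard one must degenerate exponentially. A related estimate for regular semisimple matrices appears in \cite{lm2}.

\begin{lemp}\label{degen}
Let $A\geq1$ and let $X$ be as in (\ref{X}), with $\sigma X=-X$, $|y_i|\leq A$ for all $i$, and $|y_i|\geq1/A$ for $i\geq1$. Let $\xi\in\g$ satisfy $\hat\rho\xi=-\xi$ and $\sigma\xi=\xi$, and put $|u|_\xi=|e^{\ad\xi/2}u|$. Then, with constants depending only on $\g$ and $A$:
\begin{enumerate}
\item[(a)] $|[\xi,X]|\geq c|\xi|$;
\item[(b)] if $|X|_\xi\leq A$, then $|e_\delta|_\xi\geq ce^{\kappa|\xi|}$ and $|y_0|\leq Ce^{-\kappa|\xi|}$.
\end{enumerate}
\end{lemp}
\begin{proof}
Part (a) follows from Lemma \ref{cent} by compactness. For (b) we may assume $\xi\neq0$. Choose a $\hat\rho$-stable Cartan subalgebra containing $\xi$, and a positive system for which $\xi$ is dominant. Let $t\geq c|\xi|$ be the largest value of a simple root on $\xi$. Define $\eta$ in this Cartan subalgebra by requiring, for each simple root $\beta$, that $\beta(\eta)=1$ if $\beta(\xi)=t$ and $\beta(\eta)=0$ otherwise. Any two such choices are conjugate under the connected centralizer of $\xi$, and this group fixes $\eta$. Hence $\eta$ depends only on $\xi$, and so $\sigma\eta=\eta$.

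The non-positive eigenspaces of $\ad\eta$ span a proper parabolic subalgebra $\mathfrak p$. Let $\pi$ be the projection onto its orthogonal complement, the sum of the positive eigenspaces. There the eigenvalues of $\ad\xi$ are at least $t$, so
\begin{equation}\label{proj}
|\pi u|\leq e^{-t/2}|u|_\xi\qquad(u\in\g).
\end{equation}
No proper parabolic subalgebra contains both $X$ and $e_\delta$. Indeed it would contain the regular nilpotent $X-y_0e_\delta$, hence the unique Borel subalgebra containing that element, which is the negative one. This Borel subalgebra and $e_\delta$ generate $\g$. Since the parabolic subalgebras form a compact family, $|\pi X|+|\pi e_\delta|\geq c$. By (\ref{proj}) we get $A+|e_\delta|_\xi\geq ce^{t/2}$. This gives the first estimate for large $|\xi|$, and for bounded $|\xi|$ it is trivial.

Write $X=X_-+X_0+X_+$ according to the sign of $\ad\eta$. Applying $\Ad e^{s\eta}$ and letting $s\to\infty$ gives $D(X_-+X_0)=D(X_0)$. Now $\sigma X_0=-X_0$, and $X_0$ commutes with the non-zero $\sigma$-invariant element $\eta$. By Lemma \ref{cent} it is not regular, so $D(X_0)=0$. Therefore $c|y_0|^l\leq|D(X)|\leq C|X_+|\leq Ce^{-t/2}$.
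\end{proof}

\subsection{The extended Dynkin diagram}
For $i\neq j$ put $b_{ij}=-a_j(\alpha_i,\alpha_j)\geq0$, and put $b_{ii}=0$. For non-negative numbers $p_0,\dots,p_l$ define
\begin{gather*}
(Lp)_i=\sum_{j=0}^l a_j(\alpha_i,\alpha_j)p_j=\sum_{j=0}^l b_{ij}(p_i-p_j),\\
P=\sum_{i=0}^l a_ip_i,\qquad Q=\Big|\sum_{i=0}^l a_ip_i\alpha_i\Big|^2=\sum_{i=0}^l a_ip_i(Lp)_i .
\end{gather*}
Thus $L$ is a weighted Laplacian on the extended Dynkin diagram, and $(Lp)_i\leq Cp_i$. We have $Q=0$ only when all the $p_i$ are equal. By homogeneity and compactness there is $\epsilon>0$ such that
\begin{equation}\label{gap}
Q\geq\epsilon P^2\quad\text{whenever}\quad P\geq2h\min_i p_i .
\end{equation}

By a {\em symmetry} we mean an automorphism of the extended diagram fixing the node $0$. We define the {\em level} $\lev(i)$ of a node to be its distance from $0$, with the following exceptions. In Bourbaki's numbering let $(s,m)=(1,2)$ for $B_n$ with $n\geq3$ and for $D_n$ with $n\geq5$, and let $(s,m)=(2,4)$ for $E_7$ and $E_8$. Then $m$ is the only neighbour of $s$, and we lower the level of $s$ by one, so that $\lev(s)=\lev(m)$. For example, the levels of $E_8$ in increasing order are
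\[
\{0\},\ \{8\},\ \{7\},\ \{6\},\ \{5\},\ \{4,2\},\ \{3\},\ \{1\}.
\]
The diagrams show that the levels of adjacent nodes differ by at most one, and that each level other than $\{s,m\}$ is a single orbit of the symmetries. Since $\alpha_m$ is long, $b_{im}$ has the same value for all neighbours $i$ of $m$.

\begin{lemp}\label{order}
Let $p_0\geq0$ and $p_1,\dots,p_l>0$ be invariant under the symmetries, and consider the pairs $(i,j)$ with $\lev(i)<\lev(j)$.
\begin{enumerate}
\item[(a)] If $(i,j)$ maximizes $p_i/p_j$ and $p_i\geq p_j$, then $(Lp)_i\geq(Lp)_j$.
\item[(b)] If $p_i\leq p_j$ for all such pairs, then $(Lp)_i-(Lp)_j\geq-C(p_j-p_i)$ for all such pairs.
\end{enumerate}
\end{lemp}
\begin{proof}
Write $i\preceq n$ if $\lev(i)<\lev(n)$ or if $i$ and $n$ are in the same orbit. We have
\[
(Lp)_i-(Lp)_j=\sum_n\big[b_{in}(p_i-p_n)+b_{jn}(p_n-p_j)\big].
\]
Suppose a neighbour $n$ of $i$ fails to satisfy $n\preceq j$. Then $\lev(n)=\lev(j)$ and $\{n,j\}=\{s,m\}$. As $s$ has no neighbour on another level, $n=m$ and $j=s$. In the same way, if a neighbour $n$ of $j$ fails to satisfy $i\preceq n$, then $n=m$ and $i=s$. In both cases $m$ is adjacent to $i$ and to $j$, so its bracket equals $b_{im}(p_i-p_j)$.

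In every other bracket, $b_{in}\neq0$ implies $n\preceq j$, and $b_{jn}\neq0$ implies $i\preceq n$. In case (a), maximality and invariance show that $n\preceq j$ gives $p_n\leq p_i$, and that $i\preceq n$ gives $p_n\geq p_j$. So all the brackets are non-negative. In case (b) the same relations give $p_n\leq p_j$ and $p_n\geq p_i$ respectively, so each bracket is at least $-C(p_j-p_i)$.
\end{proof}

\section{A Liouville theorem}\label{liousec}
We write $\Delta=\partial_z\partial_{\bar z}$ and identify a conformal metric $g|dz|^2$ with its coefficient $g$. A metric, possibly degenerate, is {\em complete} if every path which eventually leaves each compact set has infinite length. On a hyperbolic surface, $\hyp$ is the complete metric with $\Delta\log\hyp=\hyp$. The notation $g\asymp g'$ means that $g/g'$ is bounded above and below by positive constants.

Differential inequalities are meant in the sense of distributions. We use two forms of Kato's inequality. If $\Delta f_i\geq u_i$ for finitely many $i$, with $u_i$ locally bounded, then
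\begin{equation}\label{kato}
\Delta\log\sum e^{f_i}\geq\frac{\sum e^{f_i}u_i}{\sum e^{f_i}},\qquad
\Delta\max_i f_i\geq\min\{u_i: f_i=\max_jf_j\}.
\end{equation}
The first follows from convexity by mollifying. The second follows by applying the first to $Nf_i$ and letting $N\to\infty$.

Case (a) below is a weak form of the Cheng--Yau maximum principle \cite{cy}; see also \cite{miy}, where the metric is smoothed in a similar way. Case (b) is the one that allows our weak notion of completeness. The proof is an integral estimate of the kind used in \cite{prs}.

\begin{prop}\label{liou}
Let $U$ be a disc or the plane, and let $g$ be a complete continuous conformal metric on $U$ with $\Delta\log g\leq Cg$. Let $f\geq0$ be locally bounded. Suppose that either
\begin{enumerate}
\item[(a)] $\Delta f\geq c\,e^fg\,\mathbf 1_{\{f>0\}}$, or
\item[(b)] $f$ is continuous, $\Delta f\geq c\min(f,1)g$, and $e^{-\kappa f}g$ is complete for some $\kappa>0$.
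\end{enumerate}
Then $f=0$.
\end{prop}
\begin{proof}
Choose a smooth $W$ on $U$ with $(C+1)g\leq\Delta W\leq(C+2)g$. Then $W-\log g$ is continuous and strictly subharmonic. By Richberg's theorem \cite{rich} it is within distance $1$ of a smooth subharmonic function $V$. The smooth metric $e^{W-V}\asymp g$ is complete and has curvature bounded below, so its balls have at most exponential area growth. If $d$ is its distance from a fixed point and $b$ is large, then $w=e^{-bd}$ satisfies
\[
\int_U w^2g<\infty,\qquad|\nabla w|^2\leq Cw^2g .
\]
Here and below, gradients and integrals are Euclidean.

In case (a) put $\kappa=1$ and $g'=g$. In case (b) put $g'=e^{-\kappa f}g$. In both cases $g'$ is complete and continuous, and with $g''=e^{\kappa f}g'$ we have $g'\leq g\leq g''$ and $\Delta f\geq c\min(f,1)g''$. Hence $F=e^f-1$ satisfies $\Delta F\geq cFg''$. Being subharmonic and locally bounded, $F$ lies in $W^{1,2}_{\rm loc}$. Let $a\geq1$ and let $\chi$ be Lipschitz with compact support. Testing against $\chi^2F^a$ and completing the square gives
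\[
c\int\chi^2F^{a+1}g''\leq\frac1a\int|\nabla\chi|^2F^{a+1}.
\]
Let $d'$ be the distance of $g'$ from a fixed point. Put $\eta=(1-d'/R)_+$, which has compact support, and take $\chi=\eta^Nw$ with $N=(a+1+\kappa)/\kappa$. Then
\[
|\nabla\chi|^2\leq C\chi^2g''+2N^2R^{-2}\eta^{2N-2}w^2g',
\]
where $C$ does not depend on $a$. Fix $a$ so large that the first term is absorbed on the left. Let $\nu$ be the finite measure $w^2g'$. Since $g''\geq F^\kappa g'$, H\"older's inequality gives
\[
I:=\int\eta^{2N}F^{a+1+\kappa}\,d\nu\leq\frac{C}{R^2}\int\eta^{2N-2}F^{a+1}\,d\nu\leq\frac{C}{R^2}\,I^{1-1/N}\nu(U)^{1/N}.
\]
So $I\leq(C/R^2)^N\nu(U)$, and letting $R\to\infty$ shows that $F=0$.
\end{proof}

\begin{cor}\label{bound}
Let $P$ be a conformal metric on a disc or the plane $U$, with $\log P$ locally bounded, such that
\begin{equation}\label{ahl}
\Delta\log P\geq\epsilon P\,\mathbf 1_{\{P\geq\omega\}}
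\end{equation}
for some $\omega\geq0$. Let $g$ be a continuous conformal metric with $\Delta\log g\leq Cg$ and $\omega\leq Cg$, and let $T\geq\max(C,2C/\epsilon)$. Then $P\leq Tg$ on $U$ in each of the following cases:
\begin{enumerate}
\item[(i)] $U$ is a disc and $\limsup P/g\leq T$ at its boundary;
\item[(ii)] $g$ is complete.
\end{enumerate}
In particular $P$ has local upper bounds depending only on $\epsilon$ and on local upper bounds for $\omega$, and (\ref{ahl}) is impossible on the plane with $\omega=0$.
\end{cor}
\begin{proof}
By (\ref{kato}), $f=(\log(P/Tg))_+$ satisfies $\Delta f\geq\frac12\epsilon Te^fg\,\mathbf 1_{\{f>0\}}$. Case (i) follows from the maximum principle, and case (ii) from Proposition \ref{liou}(a). For the last two statements apply (ii) to the hyperbolic metrics of small discs and of large discs respectively.
\end{proof}

\section{Complete solutions of the affine Toda equations}\label{todasec}

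\subsection{The equations}
Let $\Sigma$ be a connected Riemann surface. A {\em weight} is a collection of local functions $\varphi$, all subharmonic or all identically $-\infty$, such that $e^\varphi|dz|^{2h}$ is globally defined. The main example is $\varphi=\log|q|^2$ with $q\in H^0(\Sigma,K^h)$. A {\em Toda field} is a collection of continuous local maps $\Omega$ to $\mathfrak h_{\mathbb R}$ such that $e^{2\alpha_i(\Omega)}|dz|^2$ is globally defined for each $i\geq1$. The affine Toda equations are
\begin{equation}\label{toda}
2\Delta\Omega=\sum_{i=1}^l r_ie^{2\alpha_i(\Omega)}h_i+e^{\varphi}e^{-2\delta(\Omega)}h_0 .
\end{equation}
Solutions lie in $W^{2,s}_{\rm loc}$ for all $s<\infty$, and are smooth if $\varphi=\log|q|^2$.

\begin{defn}
A Toda field is {\em complete} if the conformal metric $\gamma=e^{2\delta(\Omega)/M}$ is complete.
\end{defn}

As in \cite{dl2,st}, it is convenient to use one conformal metric for each node:
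\[
p_i=\frac{2r_ie^{2\alpha_i(\Omega)}}{a_i(\alpha_i,\alpha_i)}\quad(i\geq1),\qquad p_0=\frac{2e^{\varphi-2\delta(\Omega)}}{(\delta,\delta)} .
\]
Then (\ref{toda}) reads $2\Delta\Omega=\sum_{j=0}^l a_jp_j\alpha_j$, and it implies
\[
\Delta\log p_i=(Lp)_i\quad(i\geq1),\qquad\Delta\log p_0\geq(Lp)_0,
\]
where the last inequality is omitted if $\varphi\equiv-\infty$. Up to positive constant factors,
\begin{equation}\label{prod}
\gamma^M=\prod_{i=1}^l p_i^{a_i},\qquad e^\varphi=p_0\gamma^M .
\end{equation}
By (\ref{kato}) we have $\Delta\log P\geq Q/P$. So by (\ref{gap}), $P$ satisfies (\ref{ahl}) with
\begin{equation}\label{omega}
\omega=2h\min_j p_j\leq Ce^{\varphi/h}\leq CP .
\end{equation}
A continuous upper bound for $\varphi$ which holds almost everywhere holds everywhere, so the estimates below hold at every point.

\subsection{Existence}
Let $B\subset\Sigma$ be a relatively compact domain with smooth non-empty boundary, and let $\Omega_0$ be a smooth Toda field near $\overline B$. Put $\Omega=\Omega_0+\xi$. Then (\ref{toda}) is the Euler--Lagrange equation of
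\[
\int_B\Big(\tfrac12|\nabla\xi|^2-4(\Delta\Omega_0,\xi)+P\Big),\qquad\xi\in W^{1,2}_0(B,\mathfrak h_{\mathbb R}).
\]
This functional is strictly convex and coercive, so it has a unique minimizer. By Trudinger's inequality the terms of $P$ lie in every $L^s$, so the minimizer is a solution, continuous up to the boundary. If $\Omega_0$ is invariant under the symmetries, then so is the minimizer. This solves the Dirichlet problem.

\begin{prop}\label{exist}
Let $U$ be the unit disc or the plane, with a weight $\varphi$ which in the second case is not identically $-\infty$. There is a solution $\Omega^c$ on $U$, invariant under the symmetries, for which $p_1,\dots,p_l$ are complete and
\begin{equation}\label{est}
P\leq Tp_i\quad(i\geq1),\qquad p_i\leq p_j\quad\text{if }\lev(i)<\lev(j).
\end{equation}
Here $T$ depends only on $\g$. On the disc we also have $e^{2\alpha_i(\Omega^c)}\geq\hyp$ for $i\geq1$.
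\end{prop}
\begin{proof}
On the disc let $g_*=\hyp$. On the plane let $g_*=1/(2|z|^2\log^2|z|)$, defined for $|z|>1$. In both cases $\Delta\log g_*=g_*$. Exhaust $U$ by discs $B_n$ centred at $0$, of radius at least $3$ in the case of the plane. Let $\Omega_n$ solve the Dirichlet problem on $B_n$ with the constant boundary value for which $p_1=\dots=p_l=t_n$. We take $t_n$ so large that $\limsup p_0\leq t_n$ and $e^{2\alpha_i(\Omega_n)}\geq g_*$ at the boundary.

We first prove (\ref{est}) for $\Omega_n$. For $i\geq1$ we have $\Delta\log p_i\leq Cp_i$ and $\omega\leq2hp_i$, while $\limsup P/p_i\leq h$ at the boundary. So Corollary \ref{bound}(i) gives $P\leq Tp_i$. Next let $f$ be the maximum of $0$ and of the functions $\log(p_i/p_j)$ with $\lev(i)<\lev(j)$. By (\ref{kato}) and Lemma \ref{order}(a), $f$ is subharmonic. It tends to zero at the boundary, so $f=0$.

Now put $\lambda_n=\min_{i\geq1}e^{2\alpha_i(\Omega_n)}$. We have $\alpha_i(h_j)\leq0$ for $j\neq i$. So where the minimum is attained at $i$, equation (\ref{toda}) gives
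\[
2\Delta\alpha_i(\Omega_n)\leq\lambda_n\sum_{j=1}^l r_j\alpha_i(h_j)=\lambda_n .
\]
Hence $\Delta\log\lambda_n\leq\lambda_n$. By the maximum principle, if $0<c\leq1$ and $\lambda_n\geq cg_*$ on the boundary of a compact region where both are defined, then the same holds inside. On the disc this gives $\lambda_n\geq\hyp$.

By Corollary \ref{bound} and (\ref{omega}), the metrics $P$ are bounded above on compact sets, uniformly in $n$. Hence so are $|\Delta\Omega_n|$ and the functions $\alpha_i(\Omega_n)$, $i\geq1$. On the disc the latter are also bounded below. On the plane choose $z_0$ with $\varphi(z_0)>-\infty$. Then $p_i(z_0)\geq P(z_0)/T\geq ce^{\varphi(z_0)/h}$, and Harnack's inequality bounds $\alpha_i(\Omega_n)$ below on compact sets. In particular $\lambda_n\geq cg_*$ on $|z|=2$ with $c\leq1$ independent of $n$, and therefore on all of $B_n\cap\{|z|\geq2\}$.

By elliptic estimates a subsequence converges in $C^1_{\rm loc}$ to a solution $\Omega^c$ satisfying all these inequalities. The lower bounds by multiples of $g_*$ show that $p_1,\dots,p_l$ are complete.
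\end{proof}

\subsection{Uniqueness}
A superscript $c$ marks quantities attached to $\Omega^c$. We use the reference metric $g=p_1^c$. It is complete, and with constants depending only on $\g$ it satisfies
\begin{equation}\label{ref}
\Delta\log g\leq Cg,\qquad g\asymp p_1^c\asymp\dots\asymp p_l^c\asymp P^c\asymp\gamma^c,\qquad e^{\varphi/h}\leq Cg .
\end{equation}

\begin{prop}\label{compare}
Let $\Omega$ be any solution on $U$ and put $f=2|\Omega-\Omega^c|$. Then, with constants depending only on $\g$,
\begin{equation}\label{key}
\Delta f\geq c\min(f,1)g,\qquad\gamma+e^{\varphi/h}\leq Ce^{-\kappa f}g .
\end{equation}
\end{prop}
\begin{proof}
Put $\xi=2(\Omega-\Omega^c)$, so that $p_j=e^{\alpha_j(\xi)}p_j^c$. Subtracting the two equations gives
\begin{equation}\label{mono}
(\xi,\Delta\xi)=\sum_{j=0}^l a_jp_j^c\,\alpha_j(\xi)\big(e^{\alpha_j(\xi)}-1\big).
\end{equation}
We have $t(e^t-1)\geq t^2/(1+|t|)$, and $\alpha_1,\dots,\alpha_l$ form a basis. So by (\ref{ref}) the right side is at least $cgf^2/(1+f)$. The first inequality follows from
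\[
\Delta\sqrt{f^2+\varepsilon}\geq(\xi,\Delta\xi)/\sqrt{f^2+\varepsilon}
\]
on letting $\varepsilon\to0$.

By (\ref{omega}), (\ref{ref}) and Corollary \ref{bound}(ii) we have $P\leq Cg$. Hence $\alpha_j(\xi)\leq C$ for $j\geq1$, which forces $\delta(\xi)=\sum_{j\geq1}a_j\alpha_j(\xi)\leq C-cf$. Thus $\gamma=e^{\delta(\xi)/M}\gamma^c\leq Ce^{-\kappa f}g$. The bound for $e^{\varphi/h}$ follows from (\ref{prod}) and $p_0\leq Cg$, after decreasing $\kappa$.
\end{proof}

We can now state the result for the Toda equations.

\begin{thm}\label{todathm}
Let $\g$ be a complex simple Lie algebra, $\Sigma$ a connected Riemann surface and $\varphi$ a weight. If $\varphi\equiv-\infty$ and $\Sigma$ is not hyperbolic, then (\ref{toda}) has no solution. Otherwise it has exactly one complete solution $\Omega^c$. This solution is invariant under the symmetries and satisfies (\ref{est}). For any solution $\Omega$ the following are equivalent:
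\begin{enumerate}
\item[(1)] $\Omega=\Omega^c$;
\item[(2)] each of $p_1,\dots,p_l$ is complete;
\item[(3)] $\gamma$ is complete;
\item[(4)] $\gamma+e^{\varphi/h}$ is complete.
\end{enumerate}
In particular, if $e^{\varphi/h}$ is complete then $\Omega^c$ is the only solution.
\end{thm}
\begin{proof}
In the excluded case a solution would give one on the plane with $\omega=0$, contrary to Corollary \ref{bound}. On the sphere every weight is $-\infty$, by the maximum principle. So in the remaining cases Proposition \ref{exist} applies to the universal cover $U$. A deck transformation carries $\Omega^c$ to a complete solution. By (\ref{key}) and Proposition \ref{liou}(b), that solution equals $\Omega^c$. Thus $\Omega^c$ descends to $\Sigma$, and (1) implies (2).

If (2) holds, Corollary \ref{bound}(ii) on $U$ gives $P\leq Tp_i$ for each $i\geq1$, so $\gamma\geq cp_1$ and (3) holds. Clearly (3) implies (4). If (4) holds, then by (\ref{key}) the continuous metric $e^{-\kappa f}g$ is complete on $\Sigma$, hence on $U$. Proposition \ref{liou}(b) gives $f=0$.
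\end{proof}

\section{Cyclic Higgs bundles}\label{higgssec}
The cyclic Higgs bundle of $q\in H^0(\Sigma,K^h)$ has adjoint bundle and Higgs field
\[
E=\bigoplus_{m=-M}^M\g_m\otimes K^m,\qquad\Phi=\tilde e+qe_\delta .
\]
The involution $\sigma$ acts on $E$, and $\sigma\Phi=-\Phi$. By a {\em metric} on $E$ we mean a Hermitian form $H(u,v)=-k(u,\rho v)$, where $\rho$ is a smooth field of compact anti-involutions. It is {\em real} if $\rho$ commutes with $\sigma$. It is {\em harmonic} if it solves the Higgs bundle equations, which in a holomorphic frame read
\begin{equation}\label{hitchin}
\partial_{\bar z}(H^{-1}\partial_zH)=[\theta,\theta^*],\qquad\theta=\ad\Phi .
\end{equation}
Here we suppress the factor $dz$. The flat connection of a real harmonic metric has holonomy in the split real form.

A smooth Toda field defines a metric by $\rho=\Ad(e^{2\Omega})\hat\rho$. This metric is harmonic exactly when $\Omega$ solves (\ref{toda}) with $\varphi=\log|q|^2$, and it is real if $\sigma\Omega=\Omega$ \cite{ald,bar}. It satisfies
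\[
|e_\alpha|_H^2=e^{-2\alpha(\Omega)}|e_\alpha|^2,\qquad|\Phi|_H^2=P,\qquad|[\Phi,\Phi^*]|_H^2=Q .
\]
Let $H^c$ be the real harmonic metric defined by $\Omega^c$.

\begin{defn}
A metric $H$ on $E$ is {\em complete} if the conformal metric $\gamma_H=(|e_\delta|_H/|e_\delta|)^{-2/M}$, obtained by restricting $H$ to $\g_M\otimes K^M$, is complete.
\end{defn}

For the metric of a Toda field, $\gamma_H=\gamma$. We recall two standard computations, which go back to Simpson \cite{simp1,simp2} and apply to any Higgs field. First, (\ref{hitchin}) implies that a nowhere vanishing holomorphic section $v$ satisfies
\begin{equation}\label{boch}
\Delta\log|v|^2\geq\frac{|\theta^*v|^2-|\theta v|^2}{|v|^2}.
\end{equation}
Taking $v=\Phi$ gives $\Delta\log|\Phi|^2\geq|[\Phi,\Phi^*]|^2/|\Phi|^2$. A non-zero nilpotent element does not commute with its adjoint. So by compactness $|[\Phi,\Phi^*]|^2\geq\epsilon|\Phi|^4$ whenever the eigenvalues of $\ad\Phi$ are small enough compared with $|\Phi|$. Thus $P=|\Phi|_H^2$ satisfies (\ref{ahl}), with $\omega$ a constant times the square of the spectral radius. In the cyclic case we can take $\omega=C|q|^{2/h}$.

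The second computation compares two metrics $H_0$ and $H_1$. They are related by $H_1=H_0(e^{\ad\xi}\,\cdot\,,\cdot)$ for a unique section $\xi$ of $E$ with $\xi^*=\xi$ (compare \cite[Lemma 4.1]{bar}). We call $f=|\xi|$ the distance between them.

\begin{lemp}\label{dist}
If $H_0$ and $H_1$ are harmonic, then $f$ is subharmonic, and where $f>0$ we have
\[
f\Delta f\geq\frac{|[\xi,\Phi]|^2_{H_0}}{1+f}.
\]
\end{lemp}
\begin{proof}
Put $S=\ad\xi$ and $H_t=H_0e^{tS}$, so that $f^2=\tr S^2$. Let $N_t$ be the left side of (\ref{hitchin}) minus the right side, computed for $H_t$. The $t$-derivative of $H_t^{-1}\partial_zH_t$ is $(\partial_{\bar z}S)^*$, and that of $\theta^*$ is $[\theta^*,S]$. Hence
\[
\frac{d}{dt}\tr(SN_t)=\tfrac12\Delta f^2-|\partial_{\bar z}S|^2_{H_t}-|[\xi,\Phi]|^2_{H_t}.
\]
Integrate from $0$ to $1$, using $N_0=N_1=0$. Where $f>0$ we have $\frac12\Delta f^2=f\Delta f+|\partial_{\bar z}f|^2$ and $|\partial_{\bar z}f|\leq|\partial_{\bar z}S|_{H_t}$. The eigenvalues of $S$ are at least $-f$, so
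\[
f\Delta f\geq\int_0^1|[\xi,\Phi]|^2_{H_t}\,dt\geq|[\xi,\Phi]|^2_{H_0}\int_0^1e^{-tf}\,dt\geq\frac{|[\xi,\Phi]|^2_{H_0}}{1+f}.
\]
Since $f$ is continuous and non-negative, it is subharmonic everywhere.
\end{proof}

\begin{prop}\label{compare2}
Let $H$ be a real harmonic metric on the cyclic Higgs bundle over $U$, and let $f$ be its distance from $H^c$. Then (\ref{key}) holds with $\gamma=\gamma_H$ and $\varphi=\log|q|^2$, with constants depending only on $\g$.
\end{prop}
\begin{proof}
Corollary \ref{bound}(ii) and (\ref{ref}) give $|\Phi|_H^2\leq Cg$. Write $H=H^c(e^{\ad\xi}\,\cdot\,,\cdot)$. Both metrics are real, so $\sigma\xi=\xi$.

At a given point, $\Ad e^{-\Omega^c}$ is an isometry from $H^c$ to the standard metric on $\g$, and it commutes with $\sigma$. It carries $e_\delta$ to $(\gamma^c)^{-M/2}e_\delta$. It carries $g^{-1/2}\Phi$ to an element $X$ of the form (\ref{X}), in which $|y_i|^2$ is a constant multiple of $p_i^c/g$. So Lemma \ref{degen} applies to $X$ and the image of $\xi$, with $A$ depending only on $\g$.

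Part (a) gives $|[\xi,\Phi]|^2_{H^c}\geq cgf^2$. By Lemma \ref{dist} the first inequality of (\ref{key}) holds where $f>0$. It holds everywhere, as one sees by considering $(f-\varepsilon)_+$ and letting $\varepsilon\to0$. Part (b) gives $|e_\delta|_H\geq c(\gamma^c)^{-M/2}e^{\kappa f}$ and $p_0^c\leq Ce^{-2\kappa f}g$. Since $\gamma^c\asymp g$ and $|q|^2\asymp p_0^cg^M$, the second inequality follows.
\end{proof}

This gives the passage from Higgs bundles to Toda fields on an arbitrary surface.

\begin{thm}\label{higgsthm}
Let $\g$ be a complex simple Lie algebra, $\Sigma$ a connected Riemann surface and $q\in H^0(\Sigma,K^h)$. If $q=0$ and $\Sigma$ is not hyperbolic, then the cyclic Higgs bundle has no harmonic metric. Otherwise it has exactly one complete real harmonic metric, namely the metric $H^c$ of the complete Toda field. If $|q|^{2/h}$ is complete, then $H^c$ is the only real harmonic metric.
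\end{thm}
\begin{proof}
The first statement follows from Corollary \ref{bound} with $\omega=0$. Suppose that $H$ is real and harmonic, and that $\gamma_H$ or $|q|^{2/h}$ is complete. By Proposition \ref{compare2} the metric $e^{-\kappa f}g$ is complete on $\Sigma$, hence on its universal cover. Proposition \ref{liou}(b) gives $H=H^c$.
\end{proof}

On a compact surface completeness is automatic, so Theorems \ref{todathm} and \ref{higgsthm} contain the existence and uniqueness theorem of \cite{bar}.

For $\mathfrak{sl}_n$, let $v$ be a local generator of the subbundle $K^{(n-1)/2}$ of the rank $n$ bundle. For a real metric, $\gamma_H$ is a constant multiple of $|v|^{-4/(n-1)}$. Weak domination in the sense of \cite{lm3} includes the condition that $|v|$ is at most its value for the metric induced by $\hyp$, and so it implies completeness. Hence a cyclic Higgs bundle over a hyperbolic surface has only one weakly dominating real harmonic metric, whether or not $q$ is bounded.

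\section{The hypotheses for uniqueness}\label{exsec}

\subsection{Reality and completeness}
Reality cannot be omitted from Theorem \ref{higgsthm}. On the plane with $q=dz^h$, the field $\Omega^c$ is constant and $[\Phi,\Phi^*]=0$. For real $t$ and $\xi=t(\Phi+\Phi^*)$, the metrics $H^c(e^{\ad\xi}\,\cdot\,,\cdot)$ are constant and give $\Phi$ the same adjoint. So they are distinct complete harmonic metrics.

We next ask when completeness can be omitted. Away from the zeros of $q$ there is a solution $\Omega^\infty$ of (\ref{toda}) for which all the $p_i$ equal one constant multiple of $|q|^{2/h}$. We call it the {\em flat solution}. For diagonal solutions of type $A$ the following is due to Li and Mochizuki \cite{lm1}.

\begin{prop}
Suppose that $q\neq0$ has finitely many zeros. Then (\ref{toda}) has only one solution if and only if $|q|^{2/h}$ is complete. The same holds for real harmonic metrics.
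\end{prop}
\begin{proof}
Suppose that $|q|^{2/h}$ is incomplete, so that $\Sigma$ is not compact. Choose a compact region $Z$ with smooth boundary containing the zeros in its interior. Solve the Dirichlet problem with boundary value $\Omega^\infty$ on an exhaustion by smooth domains $B_n\supset Z$. For the solutions $\Omega_n$, the metrics $P$ are uniformly bounded above on compact sets. By (\ref{prod}) the $\Omega_n$ are therefore uniformly bounded on $\partial Z$.

The computation (\ref{mono}) shows that $|\Omega_n-\Omega^\infty|$ is subharmonic on $B_n\setminus Z$, so it is uniformly bounded there. On $Z$ the $\Omega_n$ are uniformly bounded because their Laplacians are. A subsequence converges to a solution, invariant under the symmetries, with $\gamma\asymp|q|^{2/h}$ outside $Z$. This solution is incomplete, so it differs from $\Omega^c$, and its metric is real. The converse is contained in Theorems \ref{todathm} and \ref{higgsthm}.
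\end{proof}

With infinitely many zeros this criterion is no longer necessary.

\begin{prop}
Let $q_0$ be the lift to the unit disc of a non-zero holomorphic differential of degree $h$ on a compact hyperbolic surface, and let $q=(1-z)^\varepsilon q_0$. For small $\varepsilon>0$ the metric $|q|^{2/h}$ is incomplete, but $\Omega^c$ is the only solution of (\ref{toda}) and $H^c$ is the only real harmonic metric.
\end{prop}
\begin{proof}
All constants below are independent of $\varepsilon\in(0,1]$. We have $|q|^{2/h}\leq C|1-z|^{2\varepsilon/h}\hyp$, so the radius $[0,1)$ has finite length. Corollary \ref{bound}(ii) and Proposition \ref{exist} give $g\asymp\hyp$.

Let $f$ be the distance from a solution to $\Omega^c$, or from a real harmonic metric to $H^c$. Put $b=-\log(1-|z|^2)$, so that $\Delta b=\hyp/2$. By (\ref{key}),
\[
\Delta f\geq c_1\min(f,1)\hyp,\qquad f\leq C+C\log\big(\hyp/|q_0|^{2/h}\big)+C\varepsilon b .
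\]
The averages of the middle term over hyperbolic unit discs are bounded, by cocompactness. As $f$ is subharmonic, we get $f\leq C+C_1\varepsilon b$.

Suppose that $C_1\varepsilon<c_1$. For any automorphism $\tau$ of the disc, $f-c_1b\circ\tau$ tends to $-\infty$ at the boundary, so it has a maximum point. At that point $f\leq1$, since otherwise its Laplacian would be positive there. Hence $f\leq1+c_1b\circ\tau$ everywhere. Evaluating at $\tau^{-1}(0)$ and varying $\tau$ gives $f\leq1$. Proposition \ref{liou}(b) now shows that $f=0$.
\end{proof}

\subsection{Higgs bundles which are not cyclic}
Let $\Sigma=(\mathbb C/\Lambda)\setminus\{0\}$ be a once-punctured torus, with $K$ trivialized by $dz$. The Hitchin section for $\mathfrak{sl}_3$ consists of the bundle $K\oplus\mathcal O\oplus K^{-1}$, with frame $v_1,v_2,v_3$, and the Higgs fields
\[
\theta=\begin{pmatrix}0&q_2&q_3\\1&0&q_2\\0&1&0\end{pmatrix}.
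\]
These are symmetric for the pairing $\langle v_i,v_j\rangle=\delta_{i+j,4}$. A Hermitian metric is real when this pairing is an isometry onto the dual bundle. In that case it has determinant one and $|v_1\wedge v_2|=|v_1|$. Put $\gamma=|v_1|^{-2}$, which is a constant multiple of $\gamma_H$. A real metric is weakly dominating in the sense of \cite{lm3} exactly when $\gamma\geq\hyp$.

We use two facts from \cite[Section 2]{lm3}, the first of which is due to Donaldson \cite{don}. On a relatively compact smooth domain, a Higgs bundle has a unique harmonic metric with given boundary values. A sequence of harmonic metrics on an exhaustion, locally uniformly bounded together with their inverses, has a subsequence converging smoothly to a harmonic metric.

Examples with several real harmonic metrics are given in \cite{lm2}. The point of the next one is that all the metrics are weakly dominating.

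\begin{thm}\label{counter}
Let $\wp$ be the Weierstrass function and put $q_2=\frac32\wp^2$, $q_3=-2\wp^3$. For each $\beta\in(0,1]$ there is a real harmonic metric with $\gamma\geq\hyp$ on $\Sigma$ and $\gamma\asymp|z|^{\beta-3}$ near the puncture. In particular there is a continuum of complete, weakly dominating, real harmonic metrics.
\end{thm}
\begin{proof}
The characteristic polynomial of $\theta$ is $(t-\wp)^2(t+2\wp)$. On a small punctured disc $0<|z|<2r<1$, where $\wp\neq0$, the bundle is the orthogonal sum, for the pairing, of $\ker(\theta-\wp)^2$ and $\ker(\theta+2\wp)$. Write $v_1=v'+v''$ accordingly and put $N=\theta-\wp$. The values of $\langle v_1,N^jv_1\rangle$ for $j=0,1,2$ are $0,0,1$, so
\[
\langle v'',v''\rangle=-\langle v',v'\rangle=(3\wp)^{-2},\qquad\langle v',Nv'\rangle=(3\wp)^{-1}.
\]
Put $w=v'+(6\wp)^{-1}Nv'$. Then $w$ and $Nw$ are isotropic, and $\langle w,Nw\rangle=(3\wp)^{-1}$.

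Let $\mu=\beta^2|z|^{2\beta-2}(1-|z|^{2\beta})^{-2}$, which satisfies $\Delta\log\mu=2\mu$. Define a metric $H_\beta$ on the punctured disc by making $w,Nw,v''$ orthogonal, with
\[
|w|^2=|3\wp|^{-1}\mu^{-1/2},\qquad|Nw|^2=|3\wp|^{-1}\mu^{1/2},\qquad|v''|^2=|3\wp|^{-2}.
\]
This metric is real, and (\ref{hitchin}) reduces to the equation for $\mu$, so it is harmonic. Since $v_1=w-(6\wp)^{-1}Nw+v''$ and $|\wp|\asymp|z|^{-2}$, we have
\[
|v_1|^2\asymp|z|^{3-\beta}+|z|^{5+\beta}+|z|^4\asymp|z|^{3-\beta}.
\]
Near the puncture $\hyp\leq C|z|^{-2}(\log|z|)^{-2}$, so $H_\beta$ satisfies $\gamma\geq\hyp$ for small $|z|$.

Let $B_n$ be the complement in $\Sigma$ of $\{|z|\leq1/n\}$, and let $H_n$ be the harmonic metric on $B_n$ with boundary value $H_\beta$. It is real by uniqueness. Since $|\theta^*v_1|\geq|H_n(\theta v_1,v_1)|/|v_1|$, inequality (\ref{boch}) gives
\[
\Delta\log|v_1|^2\geq-\frac{|v_1\wedge\theta v_1|^2}{|v_1|^4}=-|v_1|^{-2}.
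\]
That is, $\Delta\log\gamma\leq\gamma$. For large $n$ the maximum principle gives $\gamma\geq\hyp$ on $B_n$.

Thus $|v_1|_{H_n}$ is locally uniformly bounded. So is $|\theta|_{H_n}$, by Corollary \ref{bound}, and hence so are the norms of $v_2=\theta v_1$ and $v_3=\theta v_2-q_2v_1$. As $\det H_n=1$, the $H_n$ and their inverses are locally uniformly bounded. A subsequence converges to a real harmonic metric $H$ with $\gamma\geq\hyp$.

Finally, the distance from $H_n$ to $H_\beta$ is subharmonic on $1/n<|z|<r$ by Lemma \ref{dist}. It vanishes on the inner circle and is uniformly bounded on the outer one. So $H$ is at bounded distance from $H_\beta$ near the puncture, and $\gamma\asymp|z|^{\beta-3}$ there.
\end{proof}

\section{Curvature of the harmonic maps}\label{mapsec}
The metric $H^c$ determines an equivariant harmonic map from the universal cover of $\Sigma$ to the symmetric space of the split real form. Its $(1,0)$-derivative is a constant multiple of $\Phi$. Suppose that $l\geq2$. Then $h\geq3$ and $k(\Phi,\Phi)=0$, so the map is a minimal immersion. The induced metric is a constant multiple of $P$, and is therefore complete.

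The tangent plane is spanned by $\Phi+\Phi^*$ and $i(\Phi-\Phi^*)$. The sectional curvature of the symmetric space along this plane is thus a negative constant times $Q/P^2$, and the Gaussian curvature of $P$ is at most $-2Q/P^2$. Both are negative wherever the $p_i$ are not all equal. The papers \cite{dl1,lm1,st} obtain this by comparing the $p_i$ along the diagram. The levels of Section \ref{algsec} allow the comparison to pass through a branch node, which is what $E_7$ and $E_8$ require.

\begin{thm}\label{curvthm}
Let $\g$ be a complex simple Lie algebra of rank at least two, and let $\Omega^c$ be the complete solution for $q\in H^0(\Sigma,K^h)$. Then one of the following holds.
\begin{enumerate}
\item[(i)] The differential $q$ has no zeros, $|q|^{2/h}$ is complete, and $\Omega^c$ is the flat solution.
\item[(ii)] We have $p_0<p_j$ everywhere, for every $j\geq1$. The minimal surface has negative Gaussian curvature, and the symmetric space has negative sectional curvature along each of its tangent planes.
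\end{enumerate}
On a compact surface of genus greater than one, (ii) always holds.
\end{thm}
\begin{proof}
At a zero of $q$ we have $p_0=0<p_j$, so we may assume $q\neq0$. Fix $j\geq1$ and consider $u=\log(p_0/p_j)$ on the complement of the zeros, which is connected. By (\ref{est}) we have $u\leq0$, and by Lemma \ref{order}(b)
\[
\Delta u=(Lp)_0-(Lp)_j\geq-C(p_j-p_0)\geq Cp_ju .
\]
By the strong maximum principle either $u<0$ everywhere or $u\equiv0$. If the first alternative holds for every $j$, then $Q>0$ and we have (ii).

Otherwise $p_0=p_j$ on $\Sigma$ for some $j$, so $q$ has no zeros. By (\ref{prod}) and (\ref{ref}), $|q|^{2/h}\asymp p_j$ is complete. The flat solution is then complete, so it equals $\Omega^c$ by Theorem \ref{todathm}. This is case (i). It cannot occur on a compact surface of genus greater than one, since there $q$ must vanish somewhere.
\end{proof}

\begin{thebibliography}{99}
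\bibitem{ald} E. Aldrovandi, G. Falqui, Geometry of Higgs and Toda fields on Riemann surfaces, {\em J. Geom. Phys.} 17 (1995), 25--48.
\bibitem{bar} D. Baraglia, Cyclic Higgs bundles and the affine Toda equations, {\em Geom. Dedicata} 174 (2015), 25--42.
\bibitem{cy} S. Y. Cheng, S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, {\em Comm. Pure Appl. Math.} 28 (1975), 333--354.
\bibitem{dl1} S. Dai, Q. Li, Minimal surfaces for Hitchin representations, {\em J. Differential Geom.} 112 (2019), 47--77.
\bibitem{dl2} S. Dai, Q. Li, On cyclic Higgs bundles, {\em Math. Ann.} 376 (2020), 1225--1260.
\bibitem{dl3} S. Dai, Q. Li, Bounded differentials on unit disk and the associated geometry, arXiv:2209.01384.
\bibitem{don} S. K. Donaldson, Boundary value problems for Yang--Mills fields, {\em J. Geom. Phys.} 8 (1992), 89--122.
\bibitem{hit} N. J. Hitchin, Lie groups and Teichm\"uller space, {\em Topology} 31 (1992), 449--473.
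\bibitem{kost} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, {\em Amer. J. Math.} 81 (1959), 973--1032.
\bibitem{lm1} Q. Li, T. Mochizuki, Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces, {\em Int. Math. Res. Not.} 2025, no. 7; arXiv:2010.05401.
\bibitem{lm2} Q. Li, T. Mochizuki, Harmonic metrics of generically regular semisimple Higgs bundles on non-compact Riemann surfaces, arXiv:2210.08215.
\bibitem{lm3} Q. Li, T. Mochizuki, Higgs bundles in the Hitchin section over non-compact hyperbolic surfaces, arXiv:2307.03365.
\bibitem{miy} N. Miyatake, Complete solutions and subharmonic functions, arXiv:2610.23441.
\bibitem{prs} S. Pigola, M. Rigoli, A. G. Setti, Maximum principles on Riemannian manifolds and applications, {\em Mem. Amer. Math. Soc.} 174 (2005), no. 822.
\bibitem{rich} R. Richberg, Stetige streng pseudokonvexe Funktionen, {\em Math. Ann.} 175 (1968), 257--286.
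\bibitem{st} N. Sagman, O. To\v{s}i\'c, On Hitchin's equations for cyclic $G$-Higgs bundles, {\em Adv. Math.} 482 (2025); arXiv:2410.20853.
\bibitem{simp1} C. T. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, {\em J. Amer. Math. Soc.} 1 (1988), 867--918.
\bibitem{simp2} C. T. Simpson, Harmonic bundles on noncompact curves, {\em J. Amer. Math. Soc.} 3 (1990), 713--770.
\bibitem{wan} T. Y.-H. Wan, Constant mean curvature surface, harmonic maps, and universal Teichm\"uller space, {\em J. Differential Geom.} 35 (1992), 643--657.
\bibitem{wanau} T. Y.-H. Wan, T. K.-K. Au, Parabolic constant mean curvature spacelike surfaces, {\em Proc. Amer. Math. Soc.} 120 (1994), 559--564.
\end{thebibliography}
\end{document}
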